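\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[]{Threshold resonances and Kirchhoff conditions for tubular neighborhoods of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\RR^3$ be a fixed graph with straight edges. We consider the Dirichlet Laplacian on the set of points at distance less than $\varepsilon$ from $\Gamma$. Its limit as $\varepsilon\to0$ is governed by the threshold resonances of the junctions, and the edges are generally expected to decouple. We show that for every $n\ge2$ one can choose the directions of $n$ edges at a vertex so that the limit condition is exactly the Kirchhoff one. As a consequence, every compact metric graph has a length-preserving polygonal embedding whose tubular neighborhoods give the Kirchhoff Laplacian as a norm resolvent limit, with the Dirichlet condition at the loose ends. Such embeddings are uniformly dense among all $1$-Lipschitz maps.
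\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\RR^3$ be a finite graph with straight edges and let
\[
\Gamma_\varepsilon:=\{x\in\RR^3:\dist(x,\Gamma)<\varepsilon\}.
\]
Denote by $D$ the unit disk, by $\nu\simeq5.78$ its first Dirichlet eigenvalue, and by $\varphi$ the corresponding positive normalized eigenfunction. We study the shifted Dirichlet Laplacian
\[
H_\varepsilon:=-\Delta^{\Gamma_\varepsilon}_D-\nu\varepsilon^{-2},\qquad \varepsilon\to0.
\]
The free-electron model of Ruedenberg and Scherr~\cite{rs} replaces such an operator by $f\mapsto -f''$ on $\Gamma$ with the \emph{Kirchhoff conditions}: at each vertex, $f$ is continuous and its outgoing derivatives sum to zero. For Neumann tubes this replacement is always correct~\cite{ep,kz,rus}. We ask whether it can be correct for the Dirichlet tubes $\Gamma_\varepsilon$, which describe a confined particle; see~\cite{kuch} for the background.

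A \emph{star} is a tuple $e=(e_1,\dots,e_n)$ of distinct unit vectors. It defines the star waveguide
\[
\Lambda(e):=\big\{x:\dist\big(x,\RR_+e_1\cup\dots\cup\RR_+e_n\big)<1\big\}.
\]
This domain is star-shaped with respect to the unit ball, hence Lipschitz. Along the $j$th ray we use the coordinates $s=x\cdot e_j$ and $y\in D$. For large $R$ the \emph{branches} $B_j=\{s>R,\ y\in D\}$ do not meet the other tubes. Let $\cS(e)$ be the space of real, polynomially growing weak solutions of
\[
-\Delta u=\nu u\ \text{ in }\Lambda(e),\qquad u=0\ \text{ on }\partial\Lambda(e).
\]
By separation of variables, each $u\in\cS(e)$ satisfies
\[
u=\big(a_j(u)+b_j(u)s\big)\varphi(y)+\text{an exponentially decaying term}\quad\text{in }B_j,
\]
which defines linear maps $a,b:\cS(e)\to\RR^n$. The bounded solutions form the space $\ker b$, and one speaks of a \emph{threshold resonance} if $\ker b\ne\{0\}$. We put $V(e):=a(\ker b)$, and we call $e$ \emph{regular} if $\cS(e)$ contains no non-zero $L^2$ function.

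For a function $f$ on $\Gamma$ put $J_\varepsilon f:=\varepsilon^{-1}f(s)\varphi(y/\varepsilon)$ on the cylinder $R\varepsilon<s<\ell-R\varepsilon$ around each edge, where $\ell$ is the length of the edge, and $J_\varepsilon f:=0$ elsewhere. The role of the spaces $V(e)$ was found by Molchanov and Vainberg~\cite{mv} and by Grieser~\cite{grieser}. We need the following version of their result, whose short proof is given in Appendix~\ref{app}.

\begin{prop}\label{prop1}
Assume that at each vertex $v$ of $\Gamma$ the edge directions form a regular star $e^v$. Let $L$ act in $L^2(\Gamma)$ as $f\mapsto-f''$ with the following conditions at each $v$: the vector of boundary values lies in the complexification of $V(e^v)$, and the vector of outgoing derivatives is orthogonal to it. Then
\begin{equation}\label{eq-res}
\big\|(H_\varepsilon-i)^{-1}-J_\varepsilon(L-i)^{-1}J_\varepsilon^*\big\|=O(\sqrt\varepsilon),
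\end{equation}
and there is an integer $N\ge0$ such that for each $m\ge1$
\begin{equation}\label{eq-ev}
\lambda_{N+m}(-\Delta^{\Gamma_\varepsilon}_D)=\nu\varepsilon^{-2}+\lambda_m(L)+O(\sqrt\varepsilon).
\end{equation}
\end{prop}

Thus the Kirchhoff condition corresponds to $V(e)=\RR(1,\dots,1)$. Finding $V(e)$ is a transcendental problem, and most of the available results concern the absence of resonances, in which case the edges decouple. This is the expected generic behavior~\cite{ce,grieser}. It was proved for small junctions by Post~\cite{post} and for several explicit junctions in~\cite{bmn,cn,naz-t}. Pankrashkin~\cite{pank} gave a general sufficient condition in terms of eigenvalue inequalities, and Bakharev and Nazarov~\cite{bn} obtained necessary and sufficient ones. It is also shown in~\cite{pank} that a planar broken strip can be resonant for a discrete set of angles only.

Non-trivial limits have been obtained for two edges from an $\varepsilon$-dependent curvature~\cite{acf,ce}. Resonances have also been produced or maintained by tuning the widths of the branches or the profile of the walls~\cite{naz-t,naz-p}. None of this freedom is available for $\Gamma_\varepsilon$, where the angles are the only parameters. We are not aware of any star with $n\ge3$ rays which was known to give the Kirchhoff condition. Our main result provides such stars for all $n$. Put
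\[
\kappa:=(128\pi/27)^{1/6}\simeq1.57.
\]

\begin{theorem}\label{thm1}
For every $n\ge2$ there is a regular star $e$ with $n$ rays such that $V(e)=\RR(1,\dots,1)$. More generally, let $w\in\RR^n$ have non-zero entries satisfying
\begin{equation}\label{eq-w}
|w_j|<\kappa|w_{j+1}|\ \text{ for }1\le j\le n-2,\qquad w_{n-1}=w_n.
\end{equation}
Then there is a regular star $e$ with $V(e)=\RR w$, and all its angles can be taken arbitrarily small. For every $n\ge1$ there is also a star with $n$ rays and no threshold resonance.
\end{theorem}

It follows that the free-electron model is exact for a suitable embedding of any graph.

\begin{theorem}\label{thm2}
Let $X$ be a compact metric graph and $X_D$ a set of its vertices containing all those of degree one. Let $L$ be the Laplacian on $X$ with the Dirichlet condition on $X_D$ and the Kirchhoff condition at the other vertices. Then for every $1$-Lipschitz map $\gamma_0:X\to\RR^3$ and every $\eta>0$ there is an embedding $\gamma:X\to\RR^3$ such that:
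\begin{itemize}
\item $|\gamma-\gamma_0|<\eta$, and $\gamma$ maps each edge by arc length onto a polygonal arc;
\item the estimates \eqref{eq-res} and \eqref{eq-ev} hold for $\Gamma=\gamma(X)$, with $L^2(\Gamma)$ identified with $L^2(X)$.
\end{itemize}
\end{theorem}

The embedding does not depend on $\varepsilon$. The restriction on the vertices of degree one is necessary, as a star with one ray has no resonance, see Subsection~\ref{ss-ind}.

Theorem~\ref{thm1} is proved in Section~\ref{s2} by repeatedly splitting a ray into two almost parallel ones. The two overlapping tubes form a long potential well. A threshold solution with unit amplitude on both new branches has amplitude close to $\kappa\cos(\Theta/\delta)$ on the old branch, where $\delta$ is the tangent of the half-angle and $\Theta>0$ is a constant. As $\kappa>1$, this amplitude can be tuned to one, and a degree argument makes all the conditions hold exactly and simultaneously. The reduction of a sharply broken waveguide to a one-dimensional Airy model was used by Dauge and Raymond~\cite{dr} for the lowest eigenvalues in the plane. Here it is needed at the threshold and across the whole well. Theorem~\ref{thm2} is proved in Section~\ref{s3}.

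The value of $\kappa$ and the last step of the construction use dimension three, and we make no claim for other dimensions.

\section{Proof of Theorem~\ref{thm1}}\label{s2}

We first collect some standard facts on $\cS(e)$. We then study the cross-section of two overlapping tubes (Lemma~\ref{lem-cs}) and the resulting ordinary differential equation (Lemma~\ref{lem-ode}). These describe the effect of splitting a ray (Lemma~\ref{lem-split}), and the angles are chosen in Subsection~\ref{ss-ind}. The letters $c,C$ denote positive constants.

\subsection{Threshold solutions}\label{ss-ts}

Green's formula gives
\begin{equation}\label{eq-sympl}
a(u)\cdot b(v)=b(u)\cdot a(v),\qquad u,v\in\cS(e).
\end{equation}
Denote by $\Lambda_0$ the bounded part of $\Lambda(e)$ left after removing the branches.

\begin{lemma}\label{lem-fred}
One has $\dim\cS(e)\ge n$, with equality if and only if $e$ is regular. For regular $e$ the following holds:
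\begin{itemize}
\item[(a)] The range of $b$ is $V(e)^\perp$.
\item[(b)] Let $F\in L^2(\Lambda(e))$ be orthogonal to $\varphi$ on the cross-sections of all branches. Then the Dirichlet problem $(-\Delta-\nu)W=F$ has a solution equal to $(a_j+b_js)\varphi+W_j$ on $B_j$, where $|a_j|$, $|b_j|$, $\|W_j\|_{H^1(B_j)}$ and $\|W\|_{H^1(\Lambda_0)}$ are at most $C\|F\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the Hilbert space of locally $H^1$ functions $v$ which vanish on $\partial\Lambda(e)$ and are equal to $a_j(v)\varphi+v_j$ on $B_j$, where $a_j(v)\in\RR$ and $v_j\in H^1(B_j)$ is orthogonal to $\varphi$ on the cross-sections. On this space the symmetric form
\[
Q(u,v):=\int_{\Lambda_0}(\nabla u\cdot\nabla v-\nu uv)+\sum_j\int_{B_j}(\nabla u_j\cdot\nabla v_j-\nu u_jv_j)
\]
is coercive up to a compact perturbation, and its kernel is $\ker b$. Add $b_j(s-R)\varphi$ to $u$ on each $B_j$. The resulting function solves $(-\Delta-\nu)W=F$ if and only if $Q(u,v)=\sum_j b_ja_j(v)+\int Fv$ for all $v$.

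For $F=0$ the Fredholm alternative shows that the range of $b$ is $V(e)^\perp$. Hence $\dim\cS(e)=n+\dim\ker b-\dim V(e)$, which equals $n$ exactly when $a$ is injective on $\ker b$, i.e. when $e$ is regular. In that case, for any $F$ one can choose $b_j=O(\|F\|)$ so that the right-hand side vanishes on $\ker b$, and (b) follows.
\end{proof}

We extend the solutions by zero to $\RR^3$ and denote by $\|u\|_R$ the $L^2$ norm over the ball $|x|<R+3$. By unique continuation this is a norm on $\cS(e)$, and orthogonal projections will refer to it. By the Caccioppoli inequality it controls the $H^1$ norm over $|x|<R+2$. By separation of variables it then controls $a(u)$, $b(u)$ and the $H^1(B_j)$ norms of the decaying terms, locally uniformly in $e$.

Therefore, if $e^i\to e$ and $u_i\in\cS(e^i)$ with $\|u_i\|_R=1$, then a subsequence converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$ to some $u\in\cS(e)$, and $(a,b)(u_i)\to(a,b)(u)$. The boundary condition holds because $u$ vanishes outside the Lipschitz domain $\Lambda(e)$. In particular, the orthogonal projection $\cS(e')\to\cS(e)$ is injective for $e'$ close to $e$. By Lemma~\ref{lem-fred}, \emph{the regular stars form an open set, over which the spaces $\cS(e)$ form a continuous vector bundle of rank $n$, and $a,b$ are continuous on this bundle.}

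\subsection{The cross-section of two overlapping tubes}

For $0\le t<1$ let $D_t:=\{y\in D:y_1>-t\}$, and let $I_t$ be the chord $D\cap\{y_1=-t\}$. For $t\ge1$ put $D_t:=D$ and $I_t:=\emptyset$. Let $\mathcal V_t$ consist of the functions in $H^1(D_t)$ vanishing on the circular part of the boundary, and put
\[
Q_t(v):=\int_{D_t}\big(|\nabla v|^2-\nu v^2\big),\qquad v\in\mathcal V_t.
\]
Denote by $-q(t)$ the lowest eigenvalue of this form and by $\psi_t$ the positive normalized eigenfunction. Then $q(0)=0$ and $\psi_0=\sqrt2\,\varphi$, while $q(t)=0$ and $\psi_t=\varphi$ for $t\ge1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(D_t)$, and a dot denotes $\partial_t$. Let $g$ be the constant value of $|\nabla\varphi|$ on $\partial D$. The domains $D_t$ are convex and lie between $D_0$ and $D$, so the Sobolev and trace inequalities hold uniformly in $t$.

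\begin{lemma}\label{lem-cs}
\begin{itemize}
\item[(a)] For all $t\ge 0$ and all $v\in\mathcal V_t$ with $v\perp\psi_t$ one has $Q_t(v)\ge c\|v\|^2_{H^1}$.
\item[(b)] The function $q(t)/\big(t(1-t)\big)$ extends to a positive absolutely continuous function on $[0,1]$, with the values $4g^2$ at $t=0$ and $\pi g^2$ at $t=1$.
\item[(c)] The weak derivative $\dot\psi$ of $(t,y)\mapsto\psi_t(y)$ is square integrable on $\{t>0,\ y\in D_t\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend the functions by zero to the rectangle $(-\min\{t,1\},1)\times(-1,1)$, with the Neumann condition on its left side and the Dirichlet condition on the other sides. By the min-max principle, the second Laplacian eigenvalue on $\mathcal V_t$ is at least $13\pi^2/16>\nu$. This proves (a).

\emph{Step 1. A conformal map.} For $t<1$ put $r:=\sqrt{1-t^2}$ and $\vartheta:=\frac\pi2+\arcsin t$, so that $r=\sin\vartheta=\dd t/\dd\vartheta$. Let $z:=y_1+t+iy_2$. The formula
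\[
z=r\tan(\zeta/2),\qquad\zeta=\sigma+i\tau,
\]
maps the strip $0<\sigma<\vartheta$ onto $D_t$ and the line $\sigma=0$ onto $I_t$. One has
\begin{equation}\label{eq-zeta}
\pi-\vartheta=r+O(r^3),\qquad \pi-\zeta=2r/z+O(r^3/|z|^3)\ \text{ for }|z|\ge2r.
\end{equation}
In the variable $\zeta/\vartheta$ the eigenvalue problem becomes $-\Delta\psi=E\rho\psi$ on a fixed strip, where $E:=\nu-q$ and $\rho:=r^2\vartheta^2/(4|\cos(\zeta/2)|^4)$. The weight $\rho$ decays exponentially and depends smoothly on $\vartheta\in(0,\pi)$. Hence the simple eigenvalue $E$ and its eigenfunction are smooth in $t\in[0,1)$. Differentiating $\log\rho$ in $\vartheta$ at fixed $\zeta/\vartheta$, we obtain
\begin{equation}\label{eq-hf}
\dot q=\frac Er\int_{D_t}\psi_t^2\,\partial_\vartheta\log\rho\,\dd y,
\qquad
\partial_\vartheta\log\rho=\frac{2y_1}r+\frac2\vartheta\Big(1+\frac{\re\big((\zeta-\vartheta)z\big)}r\Big).
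\end{equation}

\emph{Step 2. Positivity and the limit $t\to0$.} For $\chi\in W^{2,3}(D)\cap H^1_0(D)$ Green's formula gives
\begin{equation}\label{eq-green}
\langle\psi_t,(\Delta+\nu)\chi\rangle=q\langle\psi_t,\chi\rangle-\int_{I_t}\psi_t\,\partial_1\chi.
\end{equation}
In particular,
\begin{equation}\label{eq-q}
q\langle\psi_t,\varphi\rangle=\int_{I_t}\psi_t\,\partial_1\varphi,
\end{equation}
which is positive for $0<t<1$. Regard $\varphi$ as a function of $\xi=|y|$, divide \eqref{eq-q} by $t$, and let $t\to0$. This yields
\[
\dot q(0)=-4\int_0^1\frac{\varphi\varphi'}\xi\,\dd\xi=4\int_0^1(\nu\varphi^2-\varphi'^2)\,\dd\xi=4g^2.
\]
The second equality uses $\varphi''+\varphi'/\xi+\nu\varphi=0$. The third follows by integrating $\xi(\varphi'^2+\nu\varphi^2)'=-2\varphi'^2$.

The even extension of $\psi_t$ across $I_t$ is a Dirichlet eigenfunction of a union of two disks, with eigenvalue at most $\nu$. Comparison with the free heat kernel gives $\psi_t\le C$. Together with $\|\psi_t\|=1$ this implies $\langle\psi_t,\varphi\rangle\ge c$.

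\emph{Step 3. The limit $t\to1$.} The leading term is of the type familiar for small Neumann windows, cf.~\cite{gad}. We derive it directly. The function
\[
W:=r\int_\RR\frac{\sinh(k(\vartheta-\sigma))\cos(k\tau)}{\sinh(\pi k)\cosh(k\vartheta)}\,\dd k
\]
is harmonic and belongs to $\mathcal V_t$. At $\sigma=0$ one has $-\partial_\sigma W=r/(2\cosh^2(\tau/2))=|\dd z/\dd\zeta|$, so its outer normal derivative on $I_t$ equals $1$. Therefore
\[
m(t):=\int_{I_t}\psi_t=E\langle\psi_t,W\rangle.
\]
From $|\sinh(k(\vartheta-\sigma))|\le|k|(\vartheta-\sigma)\cosh(k\vartheta)$ we get $|W|\le r(\vartheta-\sigma)/2\le Cr^2/|z|$. Thus $m=O(r^2)$, and $q=O(r^2)$ by \eqref{eq-q}.

Extend $\psi_t$ by zero to $D$ and write $\psi_t=\mu\varphi+\psi^\perp$ with $\psi^\perp\perp\varphi$ in $L^2(D)$. Any $F\in L^3(D)$ orthogonal to $\varphi$ equals $(\Delta+\nu)\chi$ for some $\chi\in W^{2,3}\cap H^1_0$ with $\|\chi\|_{C^1}\le C\|F\|_{L^3}$. Hence \eqref{eq-green} and the bound $\psi_t\le C$ give
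\begin{equation}\label{eq-perp}
\|\psi^\perp\|_{L^{3/2}(D)}=O(r^2),\qquad\|\psi^\perp\|_{L^2(D)}^2=O(r^3),\qquad\mu=1+O(r^3).
\end{equation}
Now \eqref{eq-q} shows that $q=gm+O(r^3)$.

Let $y_*:=(-1,0)$. For fixed $y\in D$, \eqref{eq-zeta} gives $(\vartheta-\sigma)/r\to(1-|y|^2)/|y-y_*|^2$. Since $\int_\RR2k/\sinh(2\pi k)\,\dd k=\frac14$, we obtain $W/r^2\to\frac\pi2P_*$, where $P_*$ is the Poisson kernel of $D$ with pole $y_*$. The bound $C/|z|$ gives uniform integrability, so
\[
\frac m{r^2}\to\frac\pi2\int_D(-\Delta\varphi)P_*=\frac{\pi g}2,\qquad\text{and hence}\qquad\frac q{1-t}\to\pi g^2.
\]

\emph{Step 4. The derivative of $q$ near $t=1$.} The function $\chi:=\frac12(|y|^2-1)\partial_1\varphi$ satisfies $(\Delta+\nu)\chi=-2\nu y_1\varphi$. It is orthogonal to $\varphi$ in $L^2(D)$, and $\partial_1\chi=-g+O(r)$ on $I_t$. By \eqref{eq-green} and \eqref{eq-perp} we get $-2\nu\langle\psi_t,y_1\varphi\rangle=q+O(r^3)$, and then
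\[
\int_{D_t}y_1\psi_t^2=2\mu\langle\psi_t,y_1\varphi\rangle+\int_Dy_1(\psi^\perp)^2=-\frac q\nu+O(r^3).
\]
By \eqref{eq-zeta}, the large bracket in \eqref{eq-hf} equals $y_1+O(r^2/|z|^2)$ for $|z|\ge2r$. For $|z|<2r$ it is bounded by $C(1+|\tau|)$, whose integral over this region is $O(r^2)$ by scaling. It follows that
\[
\dot q=-2q/r^2+O(r|\log r|),\qquad\partial_t\log(q/r^2)=O(r^{-1}|\log r|).
\]
The last bound is integrable in $t$ near $t=1$. This completes the proof of (b).

\emph{Step 5. Proof of \textup{(c)}.} Fix $t\in(0,1)$ and let $K:=\{y\in D_t:\dist(y,I_t)<r/2\}$. If $U\in\mathcal V_t$ satisfies $\langle\nabla U,\nabla v\rangle=\langle G,v\rangle$ for all $v\in\mathcal V_t$, then
\begin{equation}\label{eq-loc}
\|U\|_{H^1(K)}\le Cr^{3/4}\|G\|.
\end{equation}
Indeed, extend $G$ by zero and solve $-\Delta U_0=G$ in $H^2(D)\cap H^1_0(D)$. The bound holds for $U_0$, because $H^2\subset W^{1,8}$ and $|K|\le Cr^2$. For $v:=U-U_0$ one has
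\[
\|\nabla v\|^2=\int_{I_t}v\,\partial_1U_0\le(2r)^{3/4}\|v\|_{L^8(I_t)}\|\partial_1U_0\|_{L^8(I_t)}\le Cr^{3/4}\|\nabla v\|\,\|G\|,
\]
which proves \eqref{eq-loc}.

Take a cut-off function $\chi$ equal to $1$ within distance $r/4$ of $I_t$, equal to $0$ beyond distance $r/2$, and with $|\nabla\chi|\le C/r$. The Lipschitz vector field
\[
Y(y):=\chi(y)\Big(-1,\ \frac{y_1y_2}{\max\{y_2^2,r^2/4\}}\Big)
\]
satisfies $|Y|\le C/r$ and $|\nabla Y|\le C/r^2$. It is tangent to $\partial D$ in a neighborhood of the arc $\partial D\cap\partial D_t$. For small $h$ its flow $\Phi_h$ therefore maps $D_t$ onto $D_{t+h}$ and $I_t$ onto $I_{t+h}$. The function $\psi^h:=\psi_{t+h}\circ\Phi_h$ is the ground state of the transported problem
\[
\int A_h\nabla\psi^h\cdot\nabla v=E(t+h)\int j_h\psi^hv\quad(v\in\mathcal V_t),\qquad\int j_h(\psi^h)^2=1,
\]
where $|A_h-\mathrm{Id}|+|j_h-1|\le C|h|r^{-2}1_K$. In particular, $\psi^h\to\psi_t$ in $H^1$ as $h\to0$.

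Given $F\perp\psi_t$, part (a) provides a weak solution $U\in\mathcal V_t$ of $(-\Delta-E(t))U=F$ with $U\perp\psi_t$ and $\|U\|\le C\|F\|$. Then
\[
\langle F,\psi^h\rangle=\int(\mathrm{Id}-A_h)\nabla\psi^h\cdot\nabla U+E(t+h)\int(j_h-1)\psi^hU+\big(E(t+h)-E(t)\big)\langle\psi^h,U\rangle.
\]
Applying \eqref{eq-loc} to $U$ and to $\psi_t$, we bound this by $(C|h|r^{-1/2}+o(h))\|F\|$. The normalization of $\psi^h$ then gives $|\langle\psi^h,\psi_t\rangle-1|\le C|h|r^{-1/2}+o(h)$. By Fatou's lemma, $\|\dot\psi_t+Y\cdot\nabla\psi_t\|\le Cr^{-1/2}$. As $\|Y\cdot\nabla\psi_t\|\le Cr^{-1/4}$ by \eqref{eq-loc}, we obtain $\|\dot\psi_t\|^2\le C/r$, which is integrable over $(0,1)$. By \eqref{eq-perp} there is no jump at $t=1$.
\end{proof}

\subsection{The one-dimensional model}

Put
\[
\beta(t):=\langle\dot\psi_t,\psi_t\rangle=-\frac12\int_{I_t}\psi_t^2,\qquad\theta(t):=\int_0^t\sqrt q,\qquad\Theta:=\theta(1).
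\]
The second expression for $\beta$ comes from differentiating $\|\psi_t\|^2=1$, and it shows that $\beta$ is bounded. For small $\delta>0$ consider on $0\le s\le1/\delta$ the system
\begin{equation}\label{eq-ode}
f'=p-\delta\beta(\delta s)f,\qquad p'=-q(\delta s)f+\delta\beta(\delta s)p.
\end{equation}
Let $T_\delta(s,s')$ be the matrix which takes the value of a solution $(f,p)$ at $s'$ to its value at $s$.

\begin{lemma}\label{lem-ode}
As $\delta\to0$, one has $\|T_\delta(s,s')\|\le C\delta^{-1/3}$ for all $s,s'\in[0,1/\delta]$, and
\[
\sqrt2\,T_\delta(0,1/\delta)\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}\kappa\cos(\Theta/\delta)\\0\end{pmatrix}+o(1).
\]
\end{lemma}

\begin{proof}
We use Langer's transformation, see~\cite[Chapter~11]{olver}. Let $t=\delta s\in[0,\frac12]$ and $x(t):=(\frac32\theta(t))^{2/3}$, so that $x\dot x^2=q$. By Lemma~\ref{lem-cs}(b), the functions $q(t)/t$ and
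\[
t^{-3/2}\theta(t)=\int_0^1\sqrt\lambda\,\sqrt{q(t\lambda)/(t\lambda)}\,\dd\lambda
\]
are positive and absolutely continuous on $[0,\frac12]$. Hence so is $\dot x$, and $\dot x(0)=(4g^2)^{1/3}$. In terms of $\xi:=\delta^{-2/3}x$, $F:=\dot x^{1/2}f$ and $P:=\delta^{-1/3}\dot x^{-1/2}p$, the system reads
\[
\dot F=\dot\xi P+\omega F,\qquad\dot P=-\xi\dot\xi F-\omega P,\qquad\omega:=\frac{\ddot x}{2\dot x}-\beta\in L^1(0,\tfrac12).
\]

The function $\cA(\xi):=\sqrt\pi\big(\Bi(-\xi)+i\Ai(-\xi)\big)$ solves $\cA''=-\xi\cA$, and
\begin{equation}\label{eq-arg}
\arg\cA(0)=\pi/6,\qquad\arg\cA'(0)=5\pi/6.
\end{equation}
As $\xi\to+\infty$ one has $\cA\sim\xi^{-1/4}e^{i\phi}$ and $\cA'\sim i\xi^{1/4}e^{i\phi}$, where $\phi=\frac23\xi^{3/2}+\frac\pi4=\theta(t)/\delta+\frac\pi4$.

Define the complex function $k(t)$ by $F=\re(k\cA(\xi))$ and $P=\re(k\cA'(\xi))$. Then $\dot k=\omega M_\delta k$, where $M_\delta(t)$ is the real-linear map corresponding to $(F,P)\mapsto(F,-P)$. These maps are uniformly bounded, since $|\cA\cA'|$ is bounded on $[0,\infty)$, and $M_\delta(t)k=e^{-2i\phi}\bar k+o(1)|k|$ for each fixed $t>0$. By dominated convergence and the Riemann--Lebesgue lemma, $\int_0^t\omega M_\delta\to0$ uniformly in $t$. Gronwall's inequality and an integration by parts then give
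\[
k(t)=k(0)+o(1)|k(0)|\quad\text{uniformly on }[0,\tfrac12].
\]

On $[\frac12,1]$ we use the same construction after replacing $t$ by $1-t$ and $p$ by $-p$. The constant $4g^2$ becomes $\pi g^2$. Let $\tilde k$ be the value of the corresponding coefficient at the endpoint $t=1$. Comparing the two expressions for $q^{1/4}f$ and $q^{-1/4}p$ at $t=\frac12$, we get
\begin{equation}\label{eq-match}
k(0)=\overline{\tilde k}\,e^{-i(\Theta/\delta+\pi/2)}+o(1)|\tilde k|.
\end{equation}
Since $|\cA|\le C$ and $|\cA'|\le C\delta^{-1/6}$ in the range considered, one has $|(f,p)(s)|\le C|k(0)|\le C\delta^{-1/3}|(f,p)(s')|$ for all $s,s'$. This is the first claim.

Now let $(f,p)(1/\delta)=(1,0)$. By \eqref{eq-arg}, $\arg\tilde k=-\pi/3$ and $|\tilde k\cA(0)|\cos\frac\pi6=(\pi g^2)^{1/6}$. Then \eqref{eq-match} gives $p(0)=O(\delta^{1/3})$ and
\[
f(0)=(4g^2)^{-1/6}\re\big(k(0)\cA(0)\big)=\frac2{\sqrt3}\Big(\frac\pi4\Big)^{1/6}\cos\frac\Theta\delta+o(1).
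\]
It remains to note that $\sqrt2\cdot\frac2{\sqrt3}(\frac\pi4)^{1/6}=\kappa$.
\end{proof}

\subsection{Splitting a ray}

Let $e=(e_1,\dots,e_k)$ be a star and $e_\perp$ a unit vector orthogonal to $e_k$. For small $\delta>0$ define the star
\[
e^\delta:=(e_1,\dots,e_{k-1},e_+,e_-),\qquad e_\pm:=\frac{e_k\pm\delta e_\perp}{\sqrt{1+\delta^2}}.
\]
On $\cS(e^\delta)$ put $a^\pm:=\frac12(a_k\pm a_{k+1})$ and $b^\pm:=\frac12(b_k\pm b_{k+1})$, and let $\cS_0(e^\delta):=\ker b^-$. We also introduce the invertible matrix
\[
G_\delta:=\sqrt2\,T_\delta(0,1/\delta)\begin{pmatrix}1&1/\delta\\0&1\end{pmatrix}.
\]

\begin{lemma}\label{lem-split}
Let $(e,e_\perp)$ range over a compact set on which $e$ is regular. For small $\delta$ the stars $e^\delta$ are regular, and there are isomorphisms $\Pi_\delta:\cS(e)\to\cS_0(e^\delta)$, continuous in $(e,e_\perp,\delta)$, such that as $\delta\to0$
\begin{equation}\label{eq-lim}
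\begin{gathered}
(a_j,b_j)(\Pi_\delta u)\to(a_j,b_j)(u)\ \text{ for }j<k,\qquad a^-(\Pi_\delta u)\to0,\\
G_\delta\begin{pmatrix}a^+\\b^+\end{pmatrix}(\Pi_\delta u)\to\begin{pmatrix}a_k\\b_k\end{pmatrix}(u).
\end{gathered}
\end{equation}
The convergence is uniform in $(e,e_\perp)$ and in $\|u\|_R\le1$.
\end{lemma}

\begin{proof}
In the half-space $x\cdot e_\perp>0$ the ray $e_+$ is closer than $e_-$. There we use orthonormal coordinates $(s,y_1,y_2)$ with $s=x\cdot e_+$ and $y_1=x\cdot(e_\perp-\delta e_k)/\sqrt{1+\delta^2}$, in which the half-space is $y_1>-\delta s$. Up to a bounded part, the union of the last two tubes is thus made of
\[
\Omega:=\{s>R,\ y\in D_{\delta s}\}
\]
and its mirror image. Here $R$ is fixed, independently of $(e,e_\perp)$ and of small $\delta$, so that these two sets do not meet the other tubes.

Let $u\in\cS_0(e^\delta)$ with $\|u\|_R=1$, and let $u^\pm$ be its even and odd parts with respect to the mirror, regarded as functions on $\Omega$. On the flat part of $\partial\Omega$ lying in the mirror they satisfy the Neumann and the Dirichlet condition respectively. The scalar functions of $s$ introduced below have absolutely continuous representatives. We choose $s_0\in(R,R+1)$ at which they agree with these representatives and at which $\|u^\pm\|+\|\partial_su^\pm\|\le C$.

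\emph{The odd part.} The function $h(s):=\|u^-(s,\cdot)\|^2$ satisfies
\[
h''=2\|\partial_su^-\|^2+2Q_{\delta s}(u^-).
\]
As $u^-(s,\cdot)\in H^1_0(D_{\delta s})$, the last term is non-negative, and it is at least $c\|u^-\|^2_{H^1}$ for $\delta s\le\frac12$. Since $b^-=0$, the function $h$ tends to $(a^-)^2$ at infinity. Being convex, it is non-increasing, and $\int_{s_0}^\infty h''\le|h'(s_0)|\le C$. Therefore
\begin{equation}\label{eq-odd}
\|u^-\|_{H^1(\Omega\cap\{s<1/(2\delta)\})}\le C,\qquad|a^-|\le C\sqrt\delta.
\end{equation}

\emph{The even part.} With $\psi=\psi_{\delta s}$ put
\[
f:=\langle u^+,\psi\rangle,\quad p:=\langle\partial_su^+,\psi\rangle,\quad v:=u^+-f\psi,\quad\tilde v:=\partial_su^+-p\psi,
\]
and $Z^2:=\|v\|^2_{H^1(D_{\delta s})}+\|\tilde v\|^2$. We differentiate $f$, taking the motion of the chord into account. We also test the equation for $u^+$ against $\chi(s)\psi$ with $\chi\in C_c^\infty(R,\infty)$, which is allowed by Lemma~\ref{lem-cs}(c). This gives
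\begin{equation}\label{eq-inh}
\begin{aligned}
f'&=p-\delta\beta f+\cR_1,&\qquad\cR_1&:=\delta\langle v,\dot\psi\rangle+\delta\int_{I_{\delta s}}v\psi,\\
p'&=-qf+\delta\beta p+\cR_2,&\cR_2&:=\delta\langle\tilde v,\dot\psi\rangle.
\end{aligned}
\end{equation}
The error $\cR=(\cR_1,\cR_2)$ vanishes for $s>1/\delta$ and is bounded by $C\delta(1+\|\dot\psi_{\delta s}\|)Z$. By Lemma~\ref{lem-cs}(c), with norms taken over $(s_0,\infty)$,
\begin{equation}\label{eq-R}
\|\cR\|_{L^1}\le C\sqrt\delta\,\|Z\|_{L^2}.
\end{equation}
Testing against $\chi(s)u^+$ gives $\langle u^+,\partial_su^+\rangle'=\|\partial_su^+\|^2+Q_{\delta s}(u^+)$. Subtracting $(fp)'$, we find
\[
\langle v,\tilde v\rangle'=\|\tilde v\|^2+Q_{\delta s}(v)-p\cR_1-f\cR_2.
\]
We integrate this over $(s_0,\infty)$, noting that $v$ and $\tilde v$ decay at infinity. With $M:=\max_{[s_0,1/\delta]}|(f,p)|$, Lemma~\ref{lem-cs}(a) and \eqref{eq-R} yield $\|Z\|_{L^2}\le C(1+\sqrt\delta M)$. On the other hand, Duhamel's formula and Lemma~\ref{lem-ode} give
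\[
M\le C\delta^{-1/3}(1+\|\cR\|_{L^1})\le C\delta^{-1/3}(1+\delta M).
\]
For small $\delta$ it follows that $M\le C\delta^{-1/3}$, and hence
\begin{equation}\label{eq-even}
\|Z\|_{L^2}\le C,\qquad\|\cR\|_{L^1}\le C\sqrt\delta.
\end{equation}
As $(f,p)(1/\delta)=(a^++b^+/\delta,\,b^+)$, a second use of Duhamel's formula shows that
\begin{equation}\label{eq-duh}
G_\delta\begin{pmatrix}a^+\\b^+\end{pmatrix}=\sqrt2\,T_\delta(0,s_0)\begin{pmatrix}f\\p\end{pmatrix}(s_0)+O(\delta^{1/6}).
\end{equation}

\emph{Passage to the limit.} Take any sequence of such normalized solutions for which $\delta\to0$ and the pairs $(e,e_\perp)$ converge, and denote the limit star by $e^*$. On bounded $s$-intervals one has $q(\delta s)\to0$ and $\psi_{\delta s}\to\sqrt2\varphi$. By \eqref{eq-inh} and \eqref{eq-even}, along a subsequence $(f,p)$ converges locally uniformly to $(f_*,f_*')$ with an affine function $f_*$. The right-hand side of \eqref{eq-duh} then tends to $\sqrt2\,(f_*(0),f_*')$.

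By \eqref{eq-odd} and \eqref{eq-even} the solutions are bounded in $H^1_{\mathrm{loc}}$, the other branches being treated as in Subsection~\ref{ss-ts}. A further subsequence converges in $L^2_{\mathrm{loc}}$ to a solution $u_*$ on $\Lambda(e^*)$, and $u_*-\sqrt2f_*\varphi$ is square integrable on the last branch. Thus $u_*\in\cS(e^*)$ and $(a_k,b_k)(u_*)=\sqrt2\,(f_*(0),f_*')$. The coefficients with $j<k$ converge as well.

It follows that the distance from the unit vectors of $\cS_0(e^\delta)$ to $\cS(e)$ tends to zero uniformly. So the orthogonal projection $\cS_0(e^\delta)\to\cS(e)$ is injective for small $\delta$. By Lemma~\ref{lem-fred}, $\dim\cS_0(e^\delta)\ge k=\dim\cS(e)$. Hence the projection is bijective, $\dim\cS(e^\delta)=k+1$, and $e^\delta$ is regular. Let $\Pi_\delta$ be the inverse map. It is continuous by Subsection~\ref{ss-ts}. The uniform limits \eqref{eq-lim} follow from \eqref{eq-odd} and the above argument, as the sequence was arbitrary.
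\end{proof}

\subsection{Choice of the angles}\label{ss-ind}

A star with one ray has no threshold resonance. Indeed, its waveguide lies in $(-1,\infty)\times D$. If $u$ is a bounded solution, extended by zero, then
\[
\int_{s<S}(\partial_su)^2\le\int_{s<S}\big(|\nabla u|^2-\nu u^2\big)=\int_{s=S}u\,\partial_su\to0\quad\text{as }S\to\infty,
\]
so $u=0$.

Let $w$ satisfy \eqref{eq-w} and put $w_0:=0$. Fix $\eta>0$ with
\begin{equation}\label{eq-eta}
\eta<|w_j|,\qquad|w_{j-1}|+\eta<\kappa|w_j|,\qquad1\le j\le n-1.
\end{equation}
Start with one ray in a fixed oriented plane $\Sigma$, and split the last ray successively with parameters $\delta_1,\dots,\delta_{n-1}$. In all splittings but the final one, $e_\perp$ is obtained by rotating the last direction by $\pi/2$ in $\Sigma$. In the final one, $e_\perp$ is a fixed unit normal to $\Sigma$.

For $1\le k\le n$ let $\cE_k$ be the set of all $(\delta_1,\dots,\delta_{k-1},u)$ with $\delta_j>0$ such that the first $k-1$ splittings give a regular star $e$, and $u\in\cS(e)$. By Subsection~\ref{ss-ts} this is a manifold of dimension $2k-1$, and the map
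\[
F_k:=\big(a_1-w_1,\dots,a_{k-1}-w_{k-1},\ b_1,\dots,b_k\big):\ \cE_k\to\RR^{2k-1}
\]
is continuous. We write $\deg_2$ for the Brouwer degree modulo $2$ at the value $0$.

\begin{lemma}\label{lem-ind}
For each $k\le n$ there is a relatively compact open set $\cU_k\subset\cE_k$ such that $F_k\ne0$ on $\partial\cU_k$ and $\deg_2(F_k,\cU_k)=1$, and such that at every point of $\overline{\cU_k}$:
\begin{itemize}
\item[(i)] the functionals $b_1,\dots,b_{k-1}$ are linearly independent on $\cS(e)$;
\item[(ii)] $|a_k(u)-w_{k-1}|<\eta$.
\end{itemize}
The parameters $\delta_j$ can be taken arbitrarily small on $\cU_k$.
\end{lemma}

\begin{proof}
For $k=1$ the map $F_1=b_1$ is a linear isomorphism, and we take a small interval around $u=0$. Assume that $\cU_k$ is constructed for some $k<n$. For a large integer $m$ let $\delta=\delta_k$ run over the values
\[
\delta=\frac\Theta{2\pi m+\phi},\qquad\phi\in[0,\pi],
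\]
and apply Lemma~\ref{lem-split} to the stars occurring in $\overline{\cU_k}$. Let $\hat u\in\cS(e^\delta)$ be orthogonal to $\cS_0(e^\delta)$ with $b^-(\hat u)=1$. The formula $\Pi_\delta u+\lambda\hat u$ identifies the product
\[
\cU':=\cU_k\times\{0<\phi<\pi\}\times\{|\lambda|<1\}
\]
with a relatively compact open subset of $\cE_{k+1}$.

The map $F_{k+1}$ has the components $a_j-w_j$ and $b_j$ with $j<k$, and the three further components $a^++a^--w_k$ and $b^+\pm b^-$. We replace these three by
\[
G_\delta\begin{pmatrix}a^++a^--w_k\\b^+\end{pmatrix}\qquad\text{and}\qquad b^-=\lambda.
\]
This is an invertible linear change depending continuously on $\phi$, so it preserves the zeros and $\deg_2$. As the last component is the coordinate $\lambda$, the degree equals that of the remaining components on the slice $\lambda=0$.

By Lemmas~\ref{lem-ode} and~\ref{lem-split}, as $m\to\infty$ the remaining components converge uniformly on $\overline{\cU_k}\times[0,\pi]$, up to their order, to
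\[
\big(F_k,\ a_k(u)-\kappa w_k\cos\phi\big).
\]
By (ii) and \eqref{eq-eta} one has $|a_k(u)|<\kappa|w_k|$ on $\overline{\cU_k}$. Multiplying the term $a_k(u)$ by a factor in $[0,1]$ therefore gives a homotopy without zeros on the boundary. It ends at the product map $(F_k,-\kappa w_k\cos\phi)$, whose degree is odd. Hence, for large $m$, the map $F_{k+1}$ has no zeros on $\partial\cU'$ and $\deg_2(F_{k+1},\cU')=1$.

Conditions (i) and (ii) are open. By excision it suffices to check them at the zeros of $F_{k+1}$ in $\cU'$, and then to take for $\cU_{k+1}$ a small neighborhood of these zeros. Let $u'\in\cS(e^\delta)$ correspond to such a zero. Then $a_{k+1}(u')=w_k-2a^-(u')=w_k+o(1)$, which gives (ii) for large $m$. In particular, $a_{k+1}(u')\ne0$.

Let $v\in\cS(e^\delta)$ satisfy $b_1(v)=\dots=b_k(v)=0$. As $b(u')=0$, the identity \eqref{eq-sympl} gives $a_{k+1}(u')b_{k+1}(v)=0$, so $v\in\cS_0(e^\delta)$. By \eqref{eq-lim} and the induction hypothesis, $b_1,\dots,b_{k-1}$ are independent on this $k$-dimensional space for large $m$. The common kernel of $b_1,\dots,b_k$ in $\cS(e^\delta)$ is therefore one-dimensional, which is (i).
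\end{proof}

We can now finish the proof of Theorem~\ref{thm1}. The map $F_n$ has a zero in $\cU_n$. This gives a regular star $e$ and a bounded solution $u$ with $a_j(u)=w_j$ for $j<n$. By (i), $u$ spans $\ker b$. The reflection in $\Sigma$ preserves $\Lambda(e)$ and exchanges the last two branches. It maps $u$ to $\pm u$, so $a_n(u)=\pm w_{n-1}$, and (ii) together with \eqref{eq-eta} excludes the minus sign. Hence $V(e)=\RR w$. As $\kappa>1$, the vector $w=(1,\dots,1)$ is admissible.

Since its degree is non-zero, $F_n$ also takes the value $(0,\dots,0,\lambda)$ in $\cU_n$ for small $\lambda\ne0$. At such a point $u$ spans the common kernel of $b_1,\dots,b_{n-1}$ and $b_n(u)\ne0$. The corresponding star has no threshold resonance. \qed

\section{Proof of Theorem~\ref{thm2}}\label{s3}

By Theorem~\ref{thm1} we can assign to each vertex of $X$ a regular star of the same degree, with $V=\{0\}$ on $X_D$ and $V=\RR(1,\dots,1)$ elsewhere. We also fix a regular star with two rays, with $V=\RR(1,1)$ and with an angle $\alpha\in(0,\pi/4)$. The Kirchhoff condition at a vertex of degree two only says that $f$ and $f'$ are continuous, so a corner of angle $\alpha$ is invisible to the limit operator. By Proposition~\ref{prop1}, it suffices to find a length-preserving polygonal embedding close to $\gamma_0$ which has the assigned stars at the vertices of $X$ and the angle $\alpha$ at every other corner.

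\emph{An initial embedding.} Multiply $\gamma_0$ by a factor slightly less than one and interpolate it linearly on a fine subdivision of $X$. At each vertex of $X$ insert very short initial segments in the assigned directions, and then move the vertices and the subdivision points slightly into general position. This gives a polygonal embedding in which each piece of the subdivision is strictly shorter than it is in $X$. Restore the length of each piece by inserting a planar rectangular meander in a small ball which meets no other segment. The resulting embedding preserves lengths and is as close to $\gamma_0$ as we wish. Each edge contains a \emph{hairpin}, i.e. two antiparallel segments joined by a third one.

\emph{Adjusting the corners.} Cutting off a small isosceles triangle replaces a corner by two corners, each with half the turning angle. By repeating this we make all turning angles lie in $(0,2\alpha)$. On each edge keep the first and the last segment fixed, and translate the lines carrying the other segments by small generic vectors. Consecutive lines then become skew.

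Let $d,d'$ be the unit directions of two consecutive lines. There are two unit vectors $v$ making the angle $\alpha$ with both $d$ and $d'$, and they lie on opposite sides of the plane spanned by $d,d'$. For one of them there is a segment of direction $-v$ leading from the first line to the second, and we join the lines by this segment. The two new corners have the rays $(-d,-v)$ and $(v,d')$, so both have the angle $\alpha$. The joining segment shrinks to the old corner as the translations tend to zero. As consecutive lines are disjoint, the graph remains embedded.

\emph{Restoring the lengths.} These modifications change the positions and the lengths as little as we wish, and the two sides of each hairpin remain antiparallel. On each edge choose one hairpin, and translate the arc between the midpoints of its two sides parallel to these sides. This changes the length of the edge by any prescribed small amount, changes no angle and creates no intersection. We use it to restore the exact length of each edge. The arc length parametrization of the resulting graph is the required embedding $\gamma$. \qed

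\medskip

The same proof allows one to prescribe, at any vertex, the weighted Kirchhoff condition given by $V=\RR w$ with $w$ as in Theorem~\ref{thm1}. This covers every positive vector $w$ whose largest entry occurs at least twice.

\appendix

\section{Proof of Proposition~\ref{prop1}}\label{app}

For small $\varepsilon$ the domain $\Gamma_\varepsilon$ consists of the cylinders used in the definition of $J_\varepsilon$ and of the vertex regions $v+\varepsilon\Lambda_0$, where $\Lambda_0$ is the bounded part of $\Lambda(e^v)$. The operator $J_\varepsilon$ is a partial isometry. On an edge of length $\ell$ issuing from $v$, let $s$ be the distance to $v$, and let $\chi_v(s)$ be a smooth function equal to $1$ for $s\le2\ell/3$ and to $0$ for $s\ge3\ell/4$. We put $\chi_v=1$ on the vertex region of $v$.

As $\|(H_\varepsilon-i)^{-1}\|\le1$, for \eqref{eq-res} it suffices to find, for each $F$ with $\|F\|=1$, a function $U$ in the domain of $H_\varepsilon$ with
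\begin{equation}\label{eq-qm}
\|(H_\varepsilon-i)U-F\|+\|U-J_\varepsilon f\|\le C\sqrt\varepsilon,\qquad f:=(L-i)^{-1}J_\varepsilon^*F.
\end{equation}
We may treat the range of $J_\varepsilon$ and its orthogonal complement separately.

Let $F$ lie in the range of $J_\varepsilon$. Then $\|f\|_{H^2}\le C$ on each edge. By Lemma~\ref{lem-fred}(a), at each $v$ there are complex solutions $u^0,u^1$ of norm $O(1)$ with $(a,b)(u^0)=(f(v),0)$ and $b(u^1)=f'(v)$. Put $U_v(x):=\varepsilon^{-1}(u^0+\varepsilon u^1)((x-v)/\varepsilon)$. On each edge at $v$ let $\tau_v$ be the affine function tangent to $f$ at $s=R\varepsilon$. Define
\[
U:=U_v\ \text{ on the vertex region of }v,\qquad U:=J_\varepsilon f+\sum_v\chi_v\,(U_v-J_\varepsilon\tau_v)\ \text{ on each cylinder},
\]
where the sum is over the two ends of the edge. The values and the normal derivatives match at $s=R\varepsilon$, so $U$ lies in the domain of $H_\varepsilon$.

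The functions $U_v$ and $J_\varepsilon\tau_v$ are annihilated by $-\Delta-\nu\varepsilon^{-2}$, and $U_v$ has norm $O(\sqrt\varepsilon)$ on the vertex region. On a cylinder, $U_v-J_\varepsilon\tau_v$ is the sum of two terms. The first is $J_\varepsilon$ applied to an affine function with coefficients $O(\sqrt\varepsilon)$. The second has norm $O(\sqrt\varepsilon)$ and is exponentially small in $H^1$ on the support of $\chi_v'$. This gives \eqref{eq-qm}.

Now let $J_\varepsilon^*F=0$. Cut $F$ at the midpoints of the edges into pieces $F_v$. Let $W_v$ be the solution given by Lemma~\ref{lem-fred}(b) for the right-hand side $F_v(v+\varepsilon\,\cdot)$, whose norm is at most $\varepsilon^{-3/2}$. The function $U_v(x):=\varepsilon^2W_v((x-v)/\varepsilon)$ solves $(-\Delta-\nu\varepsilon^{-2})U_v=F_v$. Up to a term of $H^1$ norm $O(\varepsilon)$ on each piece, it vanishes on the vertex region and equals $J_\varepsilon(\varepsilon^3a_j+\varepsilon^2b_js)$ on the cylinders, where $a_j,b_j=O(\varepsilon^{-3/2})$. Hence $U:=\sum_v\chi_vU_v$ satisfies \eqref{eq-qm}, and \eqref{eq-res} is proved.

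Since $\|(1-J_\varepsilon^*J_\varepsilon)(L\pm i)^{-1}\|=O(\sqrt\varepsilon)$, the estimate \eqref{eq-res} remains true if $J_\varepsilon$ is completed to an isometry. It then compares two compact normal operators. Therefore the eigenvalues of $H_\varepsilon$ in a bounded interval whose endpoints are not in the spectrum of $L$ approximate those of $L$, with multiplicities and with an error $O(\sqrt\varepsilon)$. As $L\ge0$, the number $-1$ is not an eigenvalue of $H_\varepsilon$ for small $\varepsilon$. The eigenvalues are continuous in $\varepsilon$, because $\varepsilon^{-1}\Gamma_\varepsilon$ changes only through the lengths of its cylinders. So the number $N$ of eigenvalues below $-1$ is constant for small $\varepsilon$, and \eqref{eq-ev} follows. \qed

\end{document}
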